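\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\He}{\mathbb H}
\newcommand{\Sph}{\mathbb S}
\newcommand{\B}{\mathbb B}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Whitehead squares and H\"older homotopy groups]{Whitehead squares, the Stokes theorem and H\"older homotopy groups of the Heisenberg groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Haj\l{}asz, Mirra and Schikorra proved that the H\"older homotopy group $\pi^\gamma_{4n-1}(\He^{2n})$ is nontrivial for $\frac{4n+1}{4n+2}<\gamma\leq 1$. We give a short, self-contained proof based on mollification and the Stokes theorem. It uses no Hodge decomposition, no Hopf invariant and no Lefschetz lemma. One more step extends the result to $\frac{2n+1}{2n+2}<\gamma\leq 1$.
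\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this note is to give an elementary proof of the following theorem of Haj\l{}asz, Mirra and Schikorra \cite[Theorem~10.7]{HMS}: for every $n\geq 1$,
\begin{equation}
\label{main}
\pi^\gamma_{4n-1}(\He^{2n})\neq 0
\quad\text{whenever}\quad
\tfrac{4n+1}{4n+2}<\gamma\leq 1.
\end{equation}
Here we describe the ideas and their origins. Precise statements come in later sections.

The Heisenberg group $\He^m$ is contractible, but a sphere in it need not bound a ball of a prescribed H\"older regularity. The first result of this kind, $\pi_m^\gamma(\He^m)\neq 0$ for $\gamma>\frac{m+1}{m+2}$, goes back to Gromov \cite{Gromov}, see \cite[Theorem~10.5]{HMS}. The Lipschitz case of \eqref{main} is due to Haj\l{}asz, Schikorra and Tyson \cite{HST}. The H\"older case was announced in \cite{Sch18}, and the proof in \cite{HMS} is the only one we know.

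Let us recall how that proof goes. A map $\Sph^{4n-1}\to\Sph^{2n}$ with nonzero Hopf invariant is composed with a horizontal embedding of $\Sph^{2n}$. A generalized Hopf invariant is defined through the Hodge decomposition. To show that it is preserved by a H\"older homotopy, one mollifies the homotopy and compares the Hodge decompositions on $\Sph^{4n-1}$ and on $\Sph^1\times\Sph^{4n-1}$. The error terms are controlled with elliptic estimates, the Lefschetz lemma and an average over slices.

We replace this machinery by an explicit form, an explicit map and a translation. Write $m=2n$.

The form is the subject of Section~\ref{S:pull}. In coordinates in which the contact form is $d\tau-y\cdot dx$, we take
$$
\kappa=\tau\,dx_1\wedge\ldots\wedge dx_m.
$$
Then $\kappa\wedge\kappa=0$, and $d\kappa$ is already a multiple of the contact form, so there is nothing to decompose. The use of $d\kappa$ to obstruct Lipschitz extensions of $m$-spheres is known from Rigot and Wenger \cite{RW} and Jung \cite{Jung}, and forms of this type belong to Rumin's theory \cite{Rumin}. The fact that a mollified H\"older map is almost horizontal comes from \cite[Lemma~2.2]{HS} and \cite[Theorem~7.2]{HMS}. We prove the variant that we need.

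The map is a Whitehead square \cite{Whitehead}. For a suitable compactly supported horizontal map $\phi:\R^m\to\He^m$ it is
$$
f(p,q)=\phi(p)+\phi(q),\qquad (p,q)\in\Sph^{2m-1}\subset\R^m\times\R^m.
$$
The same formula defines a horizontal map outside the unit ball. A H\"older filling of the ball would therefore give a H\"older map $F$ on all of $\R^{2m}$. The pullback $\theta$ of $\kappa$ by a mollification of $F$ is supported near a cross made of two $m$-planes, and it has the same flux $\Phi\neq 0$ through each of the two arms.

In Section~\ref{S:cross} we slide a copy of the cross diagonally. At the start, the wedge product of $\theta$ with its copy is $\theta\wedge\theta=0$. At the end the two crosses meet in two places, and each contributes $\Phi^2$ to the integral of the product. The Stokes theorem gives
$$
2\Phi^2\leq C\|\theta\|_\infty\|d\theta\|_\infty.
$$
This is a quantitative form of Hopf's classical argument that an even-dimensional sphere is not an H-space, see \cite[Section~3.C]{Hatcher}. In Section~\ref{S:main} we check that the right hand side tends to zero with the scale of mollification, which proves \eqref{main}, see Theorem~\ref{T:main}. Thus the underlying obstruction is a cup square, as in \cite{HST,HMS}, but we never need a primitive of $\theta$.

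Section~\ref{S:better} is not needed for \eqref{main}. There we show that
$$
\pi^\gamma_{4n-1}(\He^{2n})\neq 0
\quad\text{whenever}\quad
\tfrac{2n+1}{2n+2}<\gamma\leq 1,
$$
see Theorem~\ref{T:better}. This is Gromov's range for $\pi^\gamma_{2n}(\He^{2n})$, and the result appears to be new. For $\pi_3^\gamma(\He^2)$ it lowers the threshold from $\frac56$ to $\frac34$. The extra step treats the scale of mollification as a variable, in the spirit of the extension method of Brezis and Nguyen \cite{BN}.

Work in preparation on the Lipschitz homotopy groups of $\He^m$ in degrees $m+k(m-1)$ and on their H\"older versions, as well as related work of Manin, is reported after Theorem~10.3 in \cite{HMS}. These are the degrees of iterated Whitehead products. We have not seen those works.

Finally, the preliminary Section~\ref{S:pre} fixes notation, coordinates and the definition of the groups $\pi_k^\gamma$.

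\section{Preliminaries}
\label{S:pre}

\subsection{Notation}
Throughout, $m=2n\geq 2$ is even and $0<\gamma\leq 1$. Points of $\R^{2m}$ are written $z=(p,q)$ with $p,q\in\R^m$, and
$$
dp=dp_1\wedge\ldots\wedge dp_m,\qquad dq=dq_1\wedge\ldots\wedge dq_m.
$$
The closed unit ball of $\R^{k+1}$ is $\B^{k+1}$ and its boundary is $\Sph^k$. The notation $A\lesssim B$ stands for $A\leq CB$, and $A\approx B$ for $A\lesssim B\lesssim A$. The constant may depend on $m$, $\gamma$ and the maps and kernels that have been fixed, but never on a point or on a scale of mollification.

Fix $\eta\in C_c^\infty(\R^m)$ supported in $\B^m$ with $\int\eta=1$, and let
$$
\eta_r(p)=r^{-m}\eta(p/r),\qquad \zeta_r(p,q)=\eta_r(p)\eta_r(q).
$$
The mollification of a function $g$ at scale $r>0$ is $g_r=g*\eta_r$ on $\R^m$, and $g_r=g*\zeta_r$ on $\R^{2m}$.

\subsection{Heisenberg groups}
As a metric space, $\He^m$ is $\R^m\times\R^m\times\R$ with the Kor\'anyi distance between $P=(x,y,t)$ and $P'=(x',y',t')$ given by
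$$
d_K(P,P')^4=\big(|x-x'|^2+|y-y'|^2\big)^2+\big|t-t'+2(x'\cdot y-x\cdot y')\big|^2.
$$
We replace the coordinate $t$ by $\tau=\frac14(t+2x\cdot y)$. Since
$$
4\big(\tau-\tau'-y'\cdot(x-x')\big)=t-t'+2(x'\cdot y-x\cdot y')+2(x-x')\cdot(y-y'),
$$
we have
\begin{equation}
\label{metric}
d_K(P,P')\approx|x-x'|+|y-y'|+\big|\tau-\tau'-y'\cdot(x-x')\big|^{1/2}.
\end{equation}
From now on a map into $\He^m$ is written $F=(F^x,F^y,F^\tau)$. Sums and mollifications of maps are taken componentwise in these coordinates.

\subsection{H\"older homotopy groups}
\label{S:groups}
Elements of $\pi_k^\gamma(\He^m)$ are represented by $\gamma$-H\"older maps $[0,1]^k\to\He^m$ that equal $0$ near the boundary of the cube. Two such maps represent the same element if they are joined by a $\gamma$-H\"older homotopy through such maps.

Let $f:\Sph^k\to\He^m$ be $\gamma$-H\"older and equal to $0$ in a neighborhood of a closed spherical cap. The closure of the complement of the cap is bi-Lipschitz to the cube, so $f$ defines an element $[f]\in\pi_k^\gamma(\He^m)$. \emph{If $[f]=0$, then $f$ has a $\gamma$-H\"older extension to $\B^{k+1}$.} Indeed, a null-homotopy, extended by $0$ over the cap, is a $\gamma$-H\"older map $H$ on $[0,1]\times\Sph^k$ with $H(0,\cdot)=0$ and $H(1,\cdot)=f$. The extension is $H(2|z|-1,z/|z|)$ for $|z|\geq\frac12$, and $0$ for $|z|\leq\frac12$.

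\section{Pullbacks of the form \texorpdfstring{$\kappa$}{kappa}}
\label{S:pull}
Let $\kappa=\tau\,dx_1\wedge\ldots\wedge dx_m$. For every constant vector $y_0\in\R^m$ we have
\begin{equation}
\label{kappa}
\kappa\wedge\kappa=0
\qquad\text{and}\qquad
d\kappa=d(\tau-y_0\cdot x)\wedge dx_1\wedge\ldots\wedge dx_m.
\end{equation}

\subsection{A horizontal sphere}
The first lemma uses the well known horizontal lift of the Whitney sphere, cf.\ \cite{EES,Sch26}.

\begin{lemma}
\label{L:sphere}
There is a smooth map $\phi:\R^m\to\He^m$, Lipschitz with respect to $d_K$, such that $\phi(p)=0$ for $|p|\geq\frac12$ and
$$
c:=\int_{\R^m}\phi^*\kappa\neq 0.
$$
\end{lemma}

\begin{proof}
For $(\xi,s)\in\R^m\times\R$ let
$$
W(\xi,s)=\big(\xi,\,-s\xi,\,\tfrac13(1+s^3)\big).
$$
Then $W(0,-1)=0$, and $W^*(d\tau-y\cdot dx)=s(s\,ds+\xi\cdot d\xi)$ restricts to zero on $\Sph^m$. Let $\sigma:\R^m\to\Sph^m$ be a smooth map that equals $(0,-1)$ for $|p|\geq\frac12$ and takes $\{|p|<\frac12\}$ diffeomorphically onto the rest of the sphere. For example, compose $p\mapsto e^{1/(1-4|p|^2)}p$ with the inverse stereographic projection. Put $\phi=W\circ\sigma$. By the Stokes theorem,
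$$
\pm c=\int_{\Sph^m}W^*\kappa=\int_{\B^{m+1}}s^2\,ds\wedge d\xi_1\wedge\ldots\wedge d\xi_m\neq 0.
$$
Since $d\phi^\tau=\phi^y\cdot d\phi^x$, the function $p\mapsto\phi^\tau(p)-\phi^y(p')\cdot\phi^x(p)$ has a critical point at $p'$. Its second derivatives are bounded independently of $p'$, so
$$
\big|\phi^\tau(p)-\phi^\tau(p')-\phi^y(p')\cdot(\phi^x(p)-\phi^x(p'))\big|\lesssim|p-p'|^2.
$$
By \eqref{metric}, $\phi$ is Lipschitz with respect to $d_K$.
\end{proof}

\subsection{Mollification of H\"older mappings}

\begin{lemma}
\label{L:moll}
Let $F:\R^{2m}\to\He^m$ be bounded and $\gamma$-H\"older, and let $U(z,r)=F_r(z)$. At every point $(z,r)\in\R^{2m}\times(0,\infty)$,
$$
|U^*\kappa|\lesssim r^{m(\gamma-1)}
\qquad\text{and}\qquad
|U^*d\kappa|\lesssim r^{m(\gamma-1)+2\gamma-1}.
$$
In particular, the same bounds hold for $F_r^*\kappa$ and $F_r^*d\kappa$ respectively.
\end{lemma}

\begin{proof}
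Fix $(z,r)$, and let $\nabla$ be the gradient in both variables. As a function of $z'$, the kernel $\nabla[\zeta_r(z-z')]$ has integral zero, has $L^1$ norm $\lesssim r^{-1}$, and vanishes for $|z'-z|>2r$. Hence every continuous function $g$ satisfies
$$
|\nabla g_r(z)|\lesssim r^{-1}\sup_{|z'-z|\leq 2r}|g(z')-g(z)|.
$$
Let $y_0=F^y(z)$, regarded as a constant. By \eqref{metric}, the supremum is $\lesssim r^\gamma$ for $g=F^{x_j}$, and $\lesssim r^{2\gamma}$ for $g=F^\tau-y_0\cdot F^x$. Thus at $(z,r)$,
$$
|dU^{x_j}|\lesssim r^{\gamma-1}
\qquad\text{and}\qquad
|d(U^\tau-y_0\cdot U^x)|\lesssim r^{2\gamma-1}.
$$
The first assertion follows because $U^\tau$ is bounded, and the second follows from \eqref{kappa}.
\end{proof}

\section{Self-intersection of a cross}
\label{S:cross}
This section concerns smooth forms on Euclidean space only. Let
$$
K=\{(p,q)\in\R^{2m}:\ |p|\leq 2,\ |q|\leq 2\}.
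$$

\begin{definition}
A smooth $m$-form $\theta$ on $\R^{2m}$ is a \emph{cross form} if there is $b\in C^\infty(\R^m)$, with $b(p)=0$ for $|p|>2$, such that
$$
\theta=b(p)\,dp+b(q)\,dq\qquad\text{outside } K.
$$
Its \emph{flux} is $\Phi(\theta)=\int_{\R^m}b$.
\end{definition}

Equivalently, $\theta=b(p)\,dp$ where $|q|>2$, and $\theta=b(q)\,dq$ where $|p|>2$. Note that $\theta$ is bounded, and that $d\theta$ and $\theta\wedge\theta$ vanish outside $K$.

\begin{lemma}
\label{L:cross}
Every cross form $\theta$ satisfies
$$
\Big|2\Phi(\theta)^2-\int_{\R^{2m}}\theta\wedge\theta\Big|\leq C(m)\|\theta\|_\infty\|d\theta\|_\infty.
$$
\end{lemma}

\begin{proof}
Fix $w\in\R^m$ with $|w|=5$ and let $v=(w,w)$. On $[0,1]\times\R^{2m}$ consider the $2m$-form
$$
\Theta=\pi^*\theta\wedge T^*\theta,
\qquad\text{where}\quad \pi(s,z)=z,\quad T(s,z)=z+sv.
$$
Where $|q|>7$, both factors involve only $ds,dp_1,\ldots,dp_m$. Since $2m>m+1$, we have $\Theta=0$ there. Likewise $\Theta=0$ where $|p|>7$. Thus $\Theta$ is supported in a fixed compact set, and the Stokes theorem gives
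$$
\Big|\int_{\{s=1\}}\Theta-\int_{\{s=0\}}\Theta\Big|
=\Big|\int_{[0,1]\times\R^{2m}}d\Theta\Big|
\leq C(m)\|\theta\|_\infty\|d\theta\|_\infty.
$$
The integral over $\{s=0\}$ is $\int\theta\wedge\theta$.

To find the integral over $\{s=1\}$, let $\beta=b(p)\,dp+b(q)\,dq$ on all of $\R^{2m}$. If neither $z$ nor $z+v$ lies in $K$, then $\theta=\beta$ at both points. If one of them lies in $K$, then both components of the other have length at least $3$, so $\theta$ and $\beta$ vanish at that other point. In either case,
$$
\theta(z)\wedge\theta(z+v)=\beta(z)\wedge\beta(z+v)
=\big(b(p)b(q+w)+b(q)b(p+w)\big)\,dp\wedge dq.
$$
Here we used $dq\wedge dp=dp\wedge dq$, which holds because $m$ is even. The integral of the right hand side is $2\Phi(\theta)^2$.
\end{proof}

\section{Nontriviality of the Whitehead square}
\label{S:main}

\begin{theorem}[Haj\l{}asz, Mirra, Schikorra]
\label{T:main}
If $n\geq 1$ and $\frac{4n+1}{4n+2}<\gamma\leq 1$, then $\pi^\gamma_{4n-1}(\He^{2n})\neq 0$.
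\end{theorem}

\begin{proof}
Take $\phi$ and $c\neq 0$ from Lemma~\ref{L:sphere}, and let
$$
f(p,q)=\phi(p)+\phi(q)\qquad\text{for } |p|^2+|q|^2\geq 1.
$$
At each point of this set $|q|>\frac12$ or $|p|>\frac12$, so locally $f$ equals $\phi(p)$ or $\phi(q)$. Hence $f$ is locally Lipschitz into $\He^m$, with the Lipschitz constant of $\phi$. It vanishes on the nonempty open subset of $\Sph^{2m-1}$ where $|p|,|q|>\frac12$. Therefore its restriction to the sphere defines an element $[f]\in\pi^\gamma_{2m-1}(\He^m)$.

Suppose that $[f]=0$. By Section~\ref{S:groups}, $f$ extends to a map $F:\R^{2m}\to\He^m$ that is $\gamma$-H\"older on $\B^{2m}$. The map $F$ is bounded. It is $\gamma$-H\"older on all of $\R^{2m}$, because the sphere cuts any segment into at most three pieces, and on the outer pieces $F$ is bounded and Lipschitz with uniform constants.

We have $F(p,q)=\phi(p)$ for $|q|\geq 1$, and $F(p,q)=\phi(q)$ for $|p|\geq 1$. Since the kernel $\zeta_\eps$ is a product, it follows that for $0<\eps<1$,
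\begin{equation}
\label{arms}
F_\eps(p,q)=\phi_\eps(p)\ \text{ if } |q|>2,
\qquad
F_\eps(p,q)=\phi_\eps(q)\ \text{ if } |p|>2.
\end{equation}
Thus $\theta_\eps:=F_\eps^*\kappa$ is a cross form. By \eqref{kappa}, and because $\phi_\eps\to\phi$ in $C^1$ with supports in a fixed ball,
\begin{equation}
\label{theta}
\theta_\eps\wedge\theta_\eps=0
\qquad\text{and}\qquad
\Phi(\theta_\eps)=\int_{\R^m}\phi_\eps^*\kappa\to c\quad\text{as }\eps\to 0.
\end{equation}
Lemmas~\ref{L:cross} and~\ref{L:moll} now give
$$
2\Phi(\theta_\eps)^2\lesssim\|\theta_\eps\|_\infty\|d\theta_\eps\|_\infty
\lesssim\eps^{2m(\gamma-1)+2\gamma-1}=\eps^{(4n+2)\gamma-(4n+1)}\to 0.
$$
Hence $c=0$, a contradiction.
\end{proof}

\begin{remark}
With some classical topology, the proof also covers all maps of nonzero Hopf invariant. Composition of smooth representatives with $W$ defines a homomorphism $W_*:\pi_{2m-1}(\Sph^m)\to\pi^\gamma_{2m-1}(\He^m)$, and $[f]=\pm W_*[\iota,\iota]$, where $[\iota,\iota]$ is the Whitehead square of the identity. If $\sigma$ in Lemma~\ref{L:sphere} is replaced by a map of degree $k\geq 1$, the same proof gives $k^2W_*[\iota,\iota]\neq 0$. So $[f]$ has infinite order. Since $\pi_{2m-1}(\Sph^m)$ has rank one \cite{Serre}, the kernel of $W_*$ consists of torsion elements, and these have Hopf invariant zero.
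\end{remark}

\section{A larger range of exponents}
\label{S:better}

\begin{theorem}
\label{T:better}
If $n\geq 1$ and $\frac{2n+1}{2n+2}<\gamma\leq 1$, then $\pi^\gamma_{4n-1}(\He^{2n})\neq 0$.
\end{theorem}

In this range $d\theta_\eps$ still tends to zero, but our bound on it may be too weak to offset the growth of $\theta_\eps$. A small correction of $\theta_\eps$ replaces $d\theta_\eps$ by $d\theta_\delta$ with a much smaller $\delta$.

\begin{proof}
The hypothesis says that
$$
a:=m(\gamma-1)+2\gamma-1>0.
$$
Suppose again that $[f]=0$. The proof of Theorem~\ref{T:main}, up to and including \eqref{theta}, did not use the bound on $\gamma$, and we keep its notation. For $U(z,r)=F_r(z)$ and $0<r<1$, write
$$
U^*d\kappa=d\theta_r+dr\wedge\mu_r,
$$
where $\mu_r$ is an $m$-form on $\R^{2m}$ depending smoothly on $r$, and $d\theta_r$ is computed on $\R^{2m}$. By \eqref{arms}, $\mu_r$ is a cross form. Since $U^*d\kappa$ is closed, $\partial_r\,d\theta_r=d\mu_r$. By Lemma~\ref{L:moll}, $\|\mu_r\|_\infty+\|d\theta_r\|_\infty\lesssim r^a$.

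For $0<\eps<1$ let $\delta=\eps^{1+1/a}$, and define the cross forms
$$
E=\int_\delta^\eps\mu_r\,dr,\qquad \theta=\theta_\eps-E.
$$
Then $dE=d\theta_\eps-d\theta_\delta$, so $d\theta=d\theta_\delta$. Therefore
$$
\|E\|_\infty\lesssim\eps^{a+1},\qquad
\|d\theta\|_\infty\lesssim\delta^a=\eps^{a+1},\qquad
\|\theta_\eps\|_\infty+\|\theta\|_\infty\lesssim\eps^{m(\gamma-1)}.
$$
By \eqref{theta}, $\theta\wedge\theta=-(\theta_\eps+\theta)\wedge E$, and this form is supported in $K$. Hence Lemma~\ref{L:cross} gives
$$
2\Phi(\theta)^2\lesssim\|\theta_\eps+\theta\|_\infty\|E\|_\infty+\|\theta\|_\infty\|d\theta\|_\infty
\lesssim\eps^{m(\gamma-1)+1+a}\leq\eps^{2a},
$$
where the last step uses $m(\gamma-1)+1\geq a$. On the other hand $|\Phi(E)|\lesssim\|E\|_\infty$, so $\Phi(\theta)=\Phi(\theta_\eps)-\Phi(E)\to c$ as $\eps\to 0$. Once more $c=0$, a contradiction.
\end{proof}

\begin{remark}
We do not know whether the exponent $\frac{2n+1}{2n+2}$ is optimal. By an extension theorem in Schikorra's preprint \cite{Sch26}, every smooth horizontal map $\Sph^{4n-1}\to\He^{2n}$, and in particular $f$, has a $\gamma$-H\"older extension to the ball when $\gamma<\frac47$.
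\end{remark}

\end{document}
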